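\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PL}{\mathcal P}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Schreier domains and direct limits of GCD domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schreier domain, GCD domain, direct limit, Kronecker function ring, group of divisibility, algebraically pure extension, ultraproduct}
\subjclass[2020]{13A05, 13A18, 13F15, 13G05, 13L05, 06F20}

\begin{abstract}
Direct limits of GCD domains are Schreier domains. We show that the converse is false: over every field there is a one-dimensional local Schreier domain of transcendence degree two that is not a direct limit of GCD domains, and so not a direct limit of unique factorization domains. We then characterize, by means of the Kronecker function ring, the domains that are elementarily equivalent to such a limit. Finally, we prove that no first-order strengthening of the Schreier property characterizes the direct limits of GCD domains.
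\end{abstract}

\maketitle

\section{Introduction}

In 1968, P.~M. Cohn \cite{Co} singled out the property of greatest common divisors that allows two factorizations to be refined to a common one. He called an integrally closed domain $D$ a \emph{Schreier ring} if, whenever $a$ divides $bc$ for nonzero $a,b,c\in D$, one can write $a=a_1a_2$ with $a_1\mid b$ and $a_2\mid c$. He proved that GCD domains have this property and that it passes to polynomial rings, and he related it to inert subrings of B\'ezout domains. The theory was developed further by McAdam and Rush \cite{MR}, by Zafrullah \cite{Za}, and by Anderson and Zafrullah \cite{AZ}; see also the survey \cite{An}.

The Schreier property, unlike the existence of greatest common divisors, is preserved by direct limits. Thus direct limits of GCD domains are a natural source of Schreier domains (cf.\ \cite{Gu}), and one is led to ask whether they are the only source: \emph{is every Schreier domain a direct limit of GCD domains, or even of unique factorization domains?} We know of no earlier answer to this question, nor can we point to a place where it is formally posed.

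For the multiplicative structure alone, the answer is positive. The group of divisibility of a Schreier domain is a dimension group. By the theorem of Grillet \cite{Gr} and of Effros, Handelman and Shen \cite{EHS}, every dimension group $G$ is a direct limit of groups $\Z^n$ with the product order. In particular, for a field $k$, the monoid domain $k[G_+]$ is a direct limit of polynomial rings. (Schreier monoid domains were characterized by Brookfield and Rush \cite{BR}.)

Our aim is to show that the additive structure makes the answer negative, and to measure the failure. In Section \ref{sect:example} we construct, over an arbitrary field, a one-dimensional local Schreier domain of transcendence degree two that is not a direct limit of GCD domains (Theorem \ref{main1}). Both numbers are the smallest possible. The obstruction is a single first-order sentence, which comes from descent on an elliptic curve. This suggests looking for the missing axioms, and in Section \ref{sect:pure} we find all of them. They say that a system of linear inequalities solvable in the group of divisibility of the Kronecker function ring is solvable in that of the domain (Theorem \ref{main2}). In Section \ref{sect:elementary} we show that, in every characteristic, even these axioms do not suffice. Hence the direct limits of GCD domains do not form an elementary class (Theorem \ref{main3}). We do not obtain an intrinsic characterization of the direct limits themselves.

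\section{Preliminaries}

Rings are commutative with identity and groups are abelian. Direct limits are taken over directed sets, and the transition maps need not be injective.

If $D$ is a domain with quotient field $K$, its \emph{group of divisibility} $G(D)$ is the quotient of $K^*$ by the units of $D$. We write it additively, with $[x]$ for the class of $x$, and order it by $[x]\le[y]\Leftrightarrow y/x\in D$. The domain $D$ is a GCD domain exactly when $G(D)$ is a lattice-ordered group (an \emph{$\ell$-group}). In an $\ell$-group we set $\lambda^+:=\lambda\vee0$ and $\lambda^-:=(-\lambda)\vee 0$.

A \emph{component} of an $\ell$-group $\Lambda$ is an $\ell$-homomorphism from $\Lambda$ to a totally ordered group. Every $\ell$-group is a subdirect product of totally ordered groups \cite{Da}, so equalities and inequalities in $\Lambda$ can be checked on components. A \emph{semivaluation} of a field $F$ with values in $\Lambda$ is a homomorphism $\nu:F^*\to\Lambda$ such that $\nu(f+f')\ge\nu(f)\wedge\nu(f')$ whenever $f+f'\ne0$. Its composite with any component is a valuation. If $E$ is a GCD domain, then $x\mapsto[x]$ is a semivaluation of its quotient field with values in $G(E)$.

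For a torsion-free group $\Lambda$, we write $F[\Lambda]=\bigoplus_{\lambda}Ft^\lambda$ for the group algebra. It is a GCD domain \cite{GP}, and its units are the nonzero monomials $ft^\lambda$. We shall use the following form of Gauss' lemma.

\begin{lemma}\label{gauss}
Let $w$ be a valuation of $F$ with values in a totally ordered group $\Gamma$, and let $\pi:\Lambda\to\Gamma$ be a homomorphism. Then
\[
\textstyle\sum f_\lambda t^\lambda\longmapsto\min\{w(f_\lambda)+\pi(\lambda)\mid f_\lambda\neq0\}
\]
extends to a valuation of the quotient field of $F[\Lambda]$.
\end{lemma}
\begin{proof}
Only multiplicativity needs a proof. Fix a total group order on $\Lambda$. In each of two factors, choose the term of largest exponent among those attaining the minimum. The product of the two chosen terms has strictly smaller value than every other product of terms with the same exponent, so it determines the value of that coefficient.
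\end{proof}

Following Popescu \cite{Po}, a ring homomorphism $D\to E$ is called \emph{algebraically pure} if every finite system of polynomial equations over $D$ that has a solution in $E$ has a solution in $D$. Such a map is injective, and we also say that $D$ is algebraically pure in $E$.

\begin{prop}\label{hierarchy}
\begin{enumerate}[\rm(1)]
\item A direct limit of GCD domains is algebraically pure in a GCD domain.
\item A domain that is algebraically pure in a GCD domain is a Schreier domain.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $D=\varinjlim E_i$, and let $\mathcal U$ be an ultrafilter on the index set containing all the sets $\{j\mid j\ge i\}$. By \L o\'s' theorem, $E:=\prod_{\mathcal U}E_j$ is a GCD domain. Sending the class of $e\in E_i$ to the family of its images in the $E_j$, $j\geq i$, defines a homomorphism $D\to E$. Given a finite system over $D$, lift its coefficients to some $E_i$. A solution in $E$ gives a solution in $E_j$ for some $j\ge i$, and hence one in $D$.

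(2) Let $D$ be algebraically pure in the GCD domain $E$. The equations $bX=a$ show that $E\cap K=D$, so $D$ is integrally closed. If $a\mid bc$, the system $a=X_1X_2$, $b=X_1Y_1$, $c=X_2Y_2$ is solvable in $E$, and so in $D$.
\end{proof}

We will see that both implications are strict.

\section{A one-dimensional Schreier domain}\label{sect:example}

We start with a property of GCD domains. It is the computation behind descent by a $2$-isogeny (cf.\ \cite[Chapter X, \S4]{Si}).

\begin{prop}\label{descent}
Let $E$ be a GCD domain, let $u$ be a unit of $E$, and let $x,y,z\in E$ satisfy
\begin{equation}\label{cubic}
y^2z+xyz=x^3+uxz^2 .
\end{equation}
Then $xz$ is the product of a unit and a square. The same holds in every domain that is algebraically pure in a GCD domain.
\end{prop}
\begin{proof}
We may assume $xz\ne0$. With $\xi:=x/z$ and $\eta:=y/z$, we have
\[
\eta(\eta+\xi)=\xi(\xi^2+u).
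\]
If $\eta=0$, then $\xi^2=-u$, so $\xi$ is a unit and $xz=\xi z^2$. Suppose $\eta\neq0$, and let $w$ be the valuation given by a component of $G(E)$.

If $w(\xi)>0$, the right hand side has value $w(\xi)$; if $w(\xi)<0$, it has value $3w(\xi)$. In both cases its value is less than $2w(\xi)$, which forces $w(\eta)<w(\xi)$. Therefore $2w(\eta)=w(\xi)$ in the first case and $2w(\eta)=3w(\xi)$ in the second. If $w(\xi)=0$, then $w(\eta)\ge0$. In all three cases, $w$ satisfies the equality
\[
[\xi]=2\big(([\xi]^+\wedge[\eta]^+)+[\xi]^--[\eta]^-\big),
\]
which thus holds in $G(E)$. Hence $xz=\xi z^2=eh^2$, with $e$ a unit and $h$ in the quotient field. As $E$ is integrally closed, $h\in E$.

The last assertion follows by applying purity to the system $XX'=1$, $xz=XY^2$.
\end{proof}

Let now $k$ be a field, let $C$ be an elliptic curve over $k$ with origin $O$, and let $L:=k(C)$. Give the set $|C|$ of closed points the discrete topology, and let $S$ be the one-point compactification of $|C|\times(0,1]$. We call the added point $o$ and set $(P,0):=o$ for every $P$. The arc $\{(P,r)\mid0\le r\le1\}$ is the \emph{branch} of $P$. All the branches contain $o$, so the compact Hausdorff space $S$ is connected.

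Let $\PL$ be the set of continuous functions $g:S\to\R$ such that:
\begin{itemize}
\item $g$ is constant on all but finitely many branches;
\item on each branch, $g$ is piecewise affine, with finitely many pieces, each of the form $q+mr$ with $q\in\Q$ and $m\in\Z$.
\end{itemize}
With the pointwise order, $\PL$ is an $\ell$-group. If $m_P$ is the slope of $g$ at $o$ along the branch of $P$, we set $\partial g:=\sum_Pm_PP$. This defines a homomorphism $\partial:\PL\to\Div(C)$.

For the rest of this section, $K$ is the quotient field of $L[\Q]$; it has transcendence degree two over $k$. By Lemma \ref{gauss}, each $s=(P,r)\in S$ defines a real valuation $v_s$ of $K$ by
\[
\textstyle v_s\big(\sum_q f_qt^q\big):=\min\{q+r\ord_P(f_q)\mid f_q\ne 0\}.
\]
The residue field of $v_o$ is $L$. For $h\in K^*$, we set $\hat h(s):=v_s(h)$. If $h=\sum f_qt^q$ has least exponent $q_0$, then $\hat h\in\PL$ and $\partial\hat h=\dv(f_{q_0})$. It follows that
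\begin{equation}\label{principal}
\hat h\in\PL\ \text{ and }\ \partial\hat h\text{ is a principal divisor, for every }h\in K^*.
\end{equation}

\begin{lemma}\label{density}
The group $\hat K:=\{\hat h\mid h\in K^*\}$ is dense in $C(S,\R)$ for the uniform norm.
\end{lemma}
\begin{proof}
Let $W$ be the closure of $\hat K$. It is a subgroup, and it contains the constants, because $\widehat{t^q}=q$.

Let $h,h'\in K^*$. The set on which $\hat h-\hat h'=\varepsilon$ has nonempty interior for only finitely many $\varepsilon$. For every other rational $\varepsilon$, the element $h+t^\varepsilon h'$ is nonzero, and its function equals $\min(\hat h,\hat h'+\varepsilon)$ on a dense set, hence everywhere. Letting $\varepsilon$ tend to $0$, we get $\min(\hat h,\hat h')\in W$. Thus $W$ is a sublattice of $C(S,\R)$.

The functions $\hat f(P,r)=r\ord_P(f)$, with $f\in L^*$, separate the points of $S$. Given $s\ne s'$ and real numbers $a\le b$, we can therefore choose $g\in\hat K$ with $g(s')-g(s)\ge b-a$. Then $\min(b,\,a+g-g(s))$ belongs to $W$ and takes the values $a$ and $b$ at $s$ and $s'$. A closed sublattice with this two-point interpolation property is the whole of $C(S,\R)$, by the lattice form of the Stone--Weierstrass theorem \cite{St}.
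\end{proof}

We define
\[
M:=\{h\in K^*\mid\hat h(s)>0\text{ for all }s\in S\}\cup\{0\},\qquad D_C:=k+M .
\]
Ordering functions by strict inequality is the usual way to obtain interpolation without a lattice order. Rings attached to a connected family of monomial valuations also appear in \cite{HLOT}.

\begin{prop}\label{schreier}
$D_C$ is a one-dimensional local Schreier domain with quotient field $K$. Moreover, $\hat e=0$ for every unit $e$ of $D_C$.
\end{prop}
\begin{proof}
Clearly $D_C$ is a ring and $M$ is a maximal ideal. If $e=c+m$ with $c\in k^*$ and $m\in M$, then $\hat e=0$ and $e^{-1}-c^{-1}=-m/(ce)\in M$. So $D_C$ is local.

As $S$ is compact, for every $h\in K^*$ and every nonzero $m\in M$ we have $hm^n\in M$ when $n$ is large. Hence $K$ is the quotient field of $D_C$, and $M$ is the radical of every nonzero proper principal ideal. Thus $\dim D_C=1$.

\smallskip
{\bf Claim 1.} \emph{$D_C$ is integrally closed.}

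Let $h\ne0$ be integral over $D_C$. Each $v_s$ is nonnegative on $D_C$, so $\hat h\ge0$. Reducing the coefficients of an equation of integral dependence modulo $M$, we find a monic $p\in k[X]$ with $p(h)\in M$. Let $p_1,\dots,p_n$ be its distinct monic irreducible factors. The sets $\{s\in S\mid v_s(p_i(h))>0\}$ are open and cover $S$. They are disjoint, since the $p_i$ are pairwise comaximal in $k[X]$. By connectedness, $p_i(h)\in M$ for some $i$. The residue of $h$ at $v_o$ is then a root of $p_i$ in $L$. Since $k$ is algebraically closed in $L$, we get $p_i=X-c$ with $c\in k$, and so $h\in k+M$.

\smallskip
{\bf Claim 2.} \emph{If $a_1,a_2,b_1,b_2\in K^*$ and $[a_i]\le[b_j]$ for all $i,j$, there is $h\in K^*$ with $[a_i]\le[h]\le[b_j]$ for all $i,j$.}

If $[a_i]=[b_j]$ for some $i$ and $j$, take $h:=a_i$. Otherwise all the quotients $b_j/a_i$ lie in $M$, so $\max(\hat a_1,\hat a_2)<\min(\hat b_1,\hat b_2)$ at every point of $S$. By compactness and Lemma \ref{density}, some $\hat h$ lies strictly between these two functions. Then $h/a_i$ and $b_j/h$ belong to $M$.

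\smallskip
Finally, suppose that $a\mid bc$ in $D_C\setminus\{0\}$. Claim 2 gives $h$ such that $0$ and $[a/c]$ are at most $[h]$, while $[h]$ is at most $[a]$ and $[b]$. Then $a=h\cdot(a/h)$ is a factorization in $D_C$, with $h\mid b$ and $(a/h)\mid c$.
\end{proof}

\begin{teor}\label{main1}
For every field $k$ there is a one-dimensional local Schreier domain $D$, containing $k$ and of transcendence degree two over $k$, that is not algebraically pure in any GCD domain. In particular, $D$ is not a direct limit of GCD domains or of unique factorization domains.
\end{teor}
\begin{proof}
Choose $u\in\{1,-1\}$ with $64u\ne1$ in $k$. The equation
\[
\eta^2+\xi\eta=\xi^3+u\xi
\]
has discriminant $u^2(1-64u)\neq0$, so it defines an elliptic curve $C$. If $P_0:=(0,0)$, then $\dv(\xi)=2P_0-2O$. Let $D:=D_C$.

The only pole of $\xi$ and of $\eta$ is $O$, of order $2$ and $3$ respectively. Thus $x:=\xi t^4$, $y:=\eta t^4$ and $z:=t^4$ belong to $M$, and they satisfy \eqref{cubic}. If $D$ were algebraically pure in a GCD domain, Proposition \ref{descent} would give $xz=eh^2$, with $e$ a unit of $D$. Then $2\hat h=\hat\xi+8$, and so $\partial\hat h=P_0-O$. On a curve of genus one this divisor is not principal, which contradicts \eqref{principal}.

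The other assertions follow from Propositions \ref{schreier} and \ref{hierarchy}(1).
\end{proof}

\begin{oss}
The transcendence degree cannot be lowered. Let $D$ be a Schreier domain of transcendence degree at most one over a subfield $k$. Either $D$ is a field, or it contains the integral closure of a polynomial ring $k[x]$ in its quotient field. In both cases $D$ is a Pr\"ufer domain. Since invertible ideals of a Schreier domain are principal \cite{Za}, $D$ is a B\'ezout domain.
\end{oss}

\section{Algebraically pure subrings of GCD domains}\label{sect:pure}

Let $\nu:F^*\to\Lambda$ be a semivaluation with values in an $\ell$-group. We denote by $R(F,\nu,\Lambda)$ the subring of $F[\Lambda]$ formed by the sums of monomials $ft^\lambda$ with $\nu(f)+\lambda\ge0$. This is a graded variant of the Kronecker function ring. The next lemma is close to results on graded domains in \cite{AA,AO}; we include the short proof.

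\begin{lemma}\label{graded}
$R:=R(F,\nu,\Lambda)$ is a GCD domain.
\end{lemma}
\begin{proof}
For $0\ne a=\sum f_\lambda t^\lambda$, set $\boldsymbol c(a):=\inf\{\nu(f_\lambda)+\lambda\mid f_\lambda\neq0\}$. Then $a\in R$ if and only if $\boldsymbol c(a)\ge0$. Applying Lemma \ref{gauss} to each component of $\Lambda$, we get $\boldsymbol c(ab)=\boldsymbol c(a)+\boldsymbol c(b)$. So, for nonzero $a,e\in R$, the element $e$ divides $a$ in $R$ if and only if it does so in $F[\Lambda]$ and $\boldsymbol c(e)\le\boldsymbol c(a)$.

Given nonzero $a,b\in R$, let $d$ be a greatest common divisor of $a$ and $b$ in $F[\Lambda]$. After multiplying $d$ by some $t^\lambda$, we have $\boldsymbol c(d)=\boldsymbol c(a)\wedge\boldsymbol c(b)$. Then $d$ is a greatest common divisor in $R$.
\end{proof}

Let $D$ be an integrally closed domain with quotient field $K$. Its \emph{Kronecker function ring} is $\Kr(D):=\bigcap_VV(X)$, where $V$ ranges over the valuation overrings of $D$ and $V(X)$ is the Gaussian extension of $V$ to $K(X)$. It is a B\'ezout domain with quotient field $K(X)$, and $\Kr(D)\cap K=D$ \cite[Section 32]{Gi}. Hence $G(D)$ is an ordered subgroup of the $\ell$-group $G(\Kr(D))$.

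A \emph{linear system over} $G(D)$ is a finite family of inequalities $\sum_jm_{ij}X_j\le g_i$, with $m_{ij}\in\Z$ and $g_i\in G(D)$.

\begin{teor}\label{main2}
For a domain $D$, the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $D$ is algebraically pure in a GCD domain;
\item $D$ is integrally closed, and every linear system over $G(D)$ that is solvable in $G(\Kr(D))$ is solvable in $G(D)$;
\item $D$ is elementarily equivalent to a direct limit of GCD domains.
\end{enumerate}
\end{teor}
\begin{proof}
When $D$ is integrally closed, we write $\Lambda:=G(\Kr(D))$.

(i) $\Rightarrow$ (ii). Let $D$ be algebraically pure in the GCD domain $E$. By Proposition \ref{hierarchy}(2), $D$ is integrally closed. For $0\neq p\in K[X]$, let $\kappa(p)\in G(E)$ be the infimum of the classes of the nonzero coefficients of $p$. Each component of $G(E)$ induces on $K$ a valuation whose ring $V$ contains $D$, and it turns $\kappa$ into the valuation of $V(X)$. Hence $\kappa$ is multiplicative, and it induces an order-preserving homomorphism $\kappa:\Lambda\to G(E)$ that extends the natural map on $G(D)$.

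Let $(\lambda_j)$ be a solution in $\Lambda$ of a linear system over $G(D)$. If $p\in D[X]$ has a nonzero coefficient $a$, then $0\le[p]\le[a]$ in $\Lambda$. So there is a nonzero $d\in D$ with $-[d]\le\lambda_j\le[d]$ for all $j$. We can then write $\kappa(\lambda_j)=[a_j/d]$, where $a_j,b_j\in E$ and $a_jb_j=d^2$.

The classes $[a_j/d]$ solve the system in $G(E)$. After clearing denominators, each inequality says that one monomial in the $a_j$, with nonzero coefficient in $D$, divides another. This is a polynomial equation with one more unknown. By purity, these equations and the equations $a_jb_j=d^2$ have a common solution in $D$. In that solution the $a_j$ are nonzero, and the classes $[a_j/d]$ solve the system in $G(D)$.

(ii) $\Rightarrow$ (i). Let $\nu:K^*\to\Lambda$ be the natural semivaluation. By Lemma \ref{graded}, $E:=R(K,\nu,\Lambda)$ is a GCD domain, and it contains $D$ in degree zero. Consider a solution in $E$ of a finite polynomial system over $D$. It involves finitely many monomials $f_it^{\lambda_i}$, with $[f_i]+\lambda_i\ge0$. Let $\mu_1,\dots,\mu_n$ be a basis of the free group generated by the $\lambda_i$, and write $\lambda_i=\sum_jm_{ij}\mu_j$.

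The linear system $-\sum_jm_{ij}X_j\le[f_i]$ has the solution $(\mu_j)$ in $\Lambda$, so it has a solution $([c_j])$ in $G(D)$. The $K$-algebra homomorphism $K[t^{\pm\mu_1},\dots,t^{\pm\mu_n}]\to K$ defined by $t^{\mu_j}\mapsto c_j$ sends every $f_it^{\lambda_i}$ into $D$. Thus it carries the given solution to a solution in $D$.

(i) $\Leftrightarrow$ (iii). This is the classical sandwich argument of model theory; we refer to \cite[Chapters 3--5]{CK} for the tools. By \L o\'s' theorem, an ultrapower of an algebraically pure map is algebraically pure, so (i) passes to ultrapowers.

Suppose that $D_0:=D$ is algebraically pure in the GCD domain $E_0$. Every finite set of polynomial relations over $D_0$ among elements of $E_0$ can be satisfied in $D_0$. By the ultraproduct form of the compactness theorem, the diagonal embedding of $D_0$ in a suitable ultrapower $D_1$ factors through $E_0$. Iterating, we obtain
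\[
D_0\to E_0\to D_1\to E_1\to\cdots,
\]
where the $E_n$ are GCD domains and the $D_n$ form an elementary chain. Then $\varinjlim E_n=\varinjlim D_n$ is an elementary extension of $D$.

Conversely, let $D$ be elementarily equivalent to a direct limit $D'$ of GCD domains. By Frayne's theorem, $D$ embeds elementarily in an ultrapower of $D'$. This ultrapower satisfies (i) by Proposition \ref{hierarchy}(1), and hence so does $D$.
\end{proof}

\begin{oss}
For an integrally closed domain, the Schreier property is condition (ii) restricted to the systems $g_1,g_2\le X\le g_3,g_4$. The domain of Theorem \ref{main1} fails (ii) for the system $2X=[xz]$, as one sees by applying Proposition \ref{descent} to its Kronecker function ring.
\end{oss}

\section{Direct limits and elementary equivalence}\label{sect:elementary}

We now construct a domain that satisfies the conditions of Theorem \ref{main2} and is not a direct limit of GCD domains. The divisor class of order two used in Section \ref{sect:example} is replaced by a class of infinite order.

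Let $k_0$ be a prime field, let $C_0$ be an elliptic curve over $k_0$, and let $k:=k_0(C_0)$. Let $C$ be the base change of $C_0$ to $k$. The identity map of $C_0$ defines a point $Q\in C(k)$ of infinite order. We keep the notation $L$, $S$, $\PL$, $\partial$ and $\hat f$ of Section \ref{sect:example}, and set
\begin{align*}
N&:=\{Z\in\Div(C)\mid nZ\text{ is principal for some }n\ge1\},\\
G&:=\{g\in\PL\mid\partial g\in N\}.
\end{align*}
The divisors in $N$ have degree zero, $\Div(C)/N$ is torsion-free, and $Q-O\notin N$. By \eqref{principal} and Lemma \ref{density}, $G$ contains $\hat K$ and is dense in $C(S,\R)$. We give $G$ the \emph{strict order}: its positive cone consists of $0$ and of the functions that are positive at every point of $S$.

\begin{lemma}\label{hull}
$G$ is an ordered subgroup of an $\ell$-group $\Lambda$ such that $\Lambda/G$ is torsion-free and the map $\nu:L^*\to\Lambda$, $f\mapsto\hat f$, is a semivaluation.
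\end{lemma}
\begin{proof}
Let $s=(P,r)$ with $r>0$, and let $\epsilon=\pm1$, where only $\epsilon=-1$ is allowed if $r=1$. For $g\in\PL$, set
\[
d_{s,\epsilon}(g):=\lim_{y\to0^+}\frac{g(P,r+\epsilon y)-g(P,r)}{y},\qquad
\pi_{s,\epsilon}(g):=(g(s),-d_{s,\epsilon}(g))\in\R\times\Z,
\]
where $\R\times\Z$ is ordered lexicographically. Let $\Lambda:=\PL\times\prod_{s,\epsilon}(\R\times\Z)$, with the product order, and define $\iota:G\to\Lambda$ by $\iota(g):=(g,(\pi_{s,\epsilon}(g)))$. We have $\pi_{s,\epsilon}(\hat f)=\ord_P(f)\cdot(r,-\epsilon)$ and $(r,-\epsilon)>0$. Therefore $f\mapsto\iota(\hat f)$ is a semivaluation.

If $g$ is everywhere positive, then $\iota(g)\ge0$. Conversely, suppose that $\iota(g)\ge0$ and $g\ne0$. Then $g\geq0$ pointwise; assume that it has a zero. If $g(o)=0$, the divisor $\partial g$ is effective of degree zero, so $g$ vanishes on an initial segment of every branch. Thus, whether or not $g(o)=0$, there is a branch on which $g$ is not identically zero and has a zero other than $o$. Since $g$ is piecewise affine, there are $s\neq o$ and $\epsilon$ with $g(s)=0$ and $d_{s,\epsilon}(g)>0$. Then $\pi_{s,\epsilon}(g)<0$, a contradiction. So $\iota$ is an order embedding.

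Finally, let $n\lambda=\iota(g)$ with $n\ge1$, and let $\lambda_0\in\PL$ be the first coordinate of $\lambda$. Then $n\,\partial\lambda_0\in N$, so $\lambda_0\in G$. As $\Lambda$ is torsion-free, $\lambda=\iota(\lambda_0)$.
\end{proof}

\begin{lemma}\label{retraction}
Let $\Lambda'$ be a subgroup of $\Lambda$ containing $G$, with $\Lambda'/G$ finitely generated, and let $\lambda_1,\dots,\lambda_n\in\Lambda'$ be nonnegative. There is a homomorphism $\rho:\Lambda'\to G$ that is the identity on $G$ and satisfies $\rho(\lambda_i)\ge0$ for all $i$.
\end{lemma}
\begin{proof}
We may assume that all the $\lambda_i$ are nonzero. The group $\Lambda'/G$ is free, so $\Lambda'=G\oplus\Z\mu_1\oplus\dots\oplus\Z\mu_e$. Write $\lambda_i=g_i+\sum_jm_{ij}\mu_j$, with $g_i\in G$. It is enough to find $z_1,\dots,z_e\in G$ such that every $g_i+\sum_jm_{ij}z_j$ is everywhere positive, and to set $\rho(\mu_j):=z_j$.

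Fix $s\in S$, and suppose that the inequalities $g_i(s)+\sum_jm_{ij}X_j>0$ have no common real solution. By the transposition theorem for strict inequalities \cite[Section 7.8]{Sc}, there is a nonzero real vector $(c_i)$ such that
\[
c_i\ge0\ \text{ for all }i,\qquad \textstyle\sum_ic_im_{ij}=0\ \text{ for all }j,\qquad\sum_ic_ig_i(s)\le0 .
\]
The first two conditions define a rational polyhedral cone. Replacing $(c_i)$ by a suitable generator of this cone, we may assume that the $c_i$ are integers. Then $\sum_ic_ig_i=\sum_ic_i\lambda_i$ is a nonzero positive element of $G$. It is therefore positive at $s$, a contradiction.

So the inequalities have a real solution at each point, and this solution remains one in a neighborhood of the point. The solution sets are convex, so a partition of unity gives continuous functions $z_j$ satisfying the inequalities on all of $S$. By compactness and density, we can take the $z_j$ in $G$.
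\end{proof}

We set
\[
E:=R(L,\nu,\Lambda),\qquad D:=E\cap L[G].
\]
Thus $D$ is a countable domain containing $k$. It consists of the sums of monomials $ft^g$ such that $\hat f+g$ is nonnegative in the strict order.

\begin{prop}\label{pure}
$D$ is algebraically pure in the GCD domain $E$.
\end{prop}
\begin{proof}
A solution in $E$ of a finite polynomial system over $D$ involves finitely many monomials $f_it^{\mu_i}$. Let $\Lambda'$ be generated by $G$ and the $\mu_i$, and apply Lemma \ref{retraction} to the elements $\lambda_i:=\nu(f_i)+\mu_i$. The homomorphism $L[\Lambda']\to L[G]$ induced by $\rho$ fixes $D$. It sends each $f_it^{\mu_i}$ into $D$, because $\hat f_i+\rho(\mu_i)=\rho(\lambda_i)\ge0$. So it carries the solution into $D$.
\end{proof}

To show that $D$ is not a direct limit of GCD domains, we need to pull back divisors from $C$ to a GCD domain.

\begin{lemma}\label{pullback}
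Let $B$ be a GCD domain containing $k$ whose quotient field contains $L$. Let $H$ be an $\ell$-subgroup of $G(B)$ containing $[f]$ for every $f\in L^*$. Then there is an order-preserving homomorphism $\theta:\Div(C)\to H$ such that $\theta(\dv f)=[f]$ for every $f\in L^*$.
\end{lemma}
\begin{proof}
Embed $G(B)$ as an $\ell$-subgroup of a product $\prod_\alpha\Gamma_\alpha$ of totally ordered groups. The valuation of $L$ induced by the $\alpha$-th component is trivial on $k$. It therefore has the form $f\mapsto\ord_{P_\alpha}(f)\gamma_\alpha$, with $P_\alpha\in|C|$ and $\gamma_\alpha\geq0$. Denote by $Z(P)$ the coefficient of $P$ in a divisor $Z$. Then $\theta(Z):=(Z(P_\alpha)\gamma_\alpha)_\alpha$ defines an $\ell$-homomorphism $\Div(C)\to\prod_\alpha\Gamma_\alpha$, and $\theta(\dv f)=[f]$.

Given $P\in|C|$, let $f$ be a uniformizer at $P$, and let $f'$ be a uniformizer at $P$ that is a unit at the other zeros of $f$. Then $P=(\dv f)^+\wedge(\dv f')^+$, so $\theta(P)\in H$.
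\end{proof}

Let $k'$ be a finitely generated subring of $k$ with quotient field $k$, and let $\xi,\eta$ be Weierstrass coordinates on $C$. Regarding $4$ as a constant function in $G$, we set
\[
A:=k'[t^4,\xi t^4,\eta t^4].
\]
This is a finitely generated graded subring of $D$, and its quotient field contains $L$.

\begin{prop}\label{nofactor}
The inclusion $A\subseteq D$ does not factor through a GCD domain.
\end{prop}
\begin{proof}
Suppose that it factors as $A\to B\xrightarrow{\psi}D$, with $B$ a GCD domain. The first map is injective. Localizing $B$ at the elements that $\psi$ sends to units, we may assume that $k\subseteq B$.

Let $\Sigma$ be the set of those $b\in B$ for which $\psi(b)$ is a nonzero monomial $ft^g$, and for such $b$ set $\delta(b):=\hat f+g$. This is a nonnegative element of $G$. The set $\Sigma$ is multiplicatively closed. It contains every divisor of each of its elements, because the nonzero monomials are the units of $L[G]$. Hence the classes of the elements of $\Sigma$ form the positive cone of an $\ell$-subgroup $H$ of $G(B)$, and $\delta$ induces an order-preserving homomorphism $\delta:H\to G$.

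Since $A$ is graded, every $f\in L^*$ is a quotient of two monomials of $A$ with the same exponent. So $[f]\in H$ and $\delta([f])=\hat f$. Composing $\delta$ with the map of Lemma \ref{pullback}, we obtain a homomorphism
\[
\Theta:\Div(C)\to G
\]
that sends effective divisors to nonnegative functions and satisfies $\Theta(\dv f)=\hat f$.

Let $Z:=Q-O$, and fix $s=(P,r)\in S$. For every $n\in\Z$, the divisor $nZ+2O$ has degree two, so its linear system has no base points. Thus there is $f\in L^*$ such that $nZ+2O+\dv f$ is effective and has coefficient zero at $P$. In particular, $\ord_P(f)\le-nZ(P)$. Applying $\Theta$ and evaluating at $s$, we get
\[
0\le n\,\Theta(Z)(s)+\Theta(2O)(s)+r\ord_P(f)\le n\big(\Theta(Z)(s)-rZ(P)\big)+\Theta(2O)(s).
\]
This holds for all integers $n$, of either sign, so $\Theta(Z)(P,r)=rZ(P)$. As $P$ and $r$ are arbitrary, $\partial\Theta(Z)=Z$. But $\Theta(Z)\in G$, whereas $Z\notin N$. This is a contradiction.
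\end{proof}

\begin{teor}\label{main3}
In every characteristic there is a countable Schreier domain that is elementarily equivalent to a direct limit of GCD domains, but is not itself such a limit. Consequently, no set of first-order sentences in the language of rings characterizes the direct limits of GCD domains.
\end{teor}
\begin{proof}
By Propositions \ref{pure} and \ref{hierarchy}(2) and Theorem \ref{main2}, $D$ is a Schreier domain and is elementarily equivalent to a direct limit of GCD domains. The ring $A$ is a finitely presented $\Z$-algebra. If $D$ were a direct limit of GCD domains, the inclusion $A\subseteq D$ would therefore factor through one of them, against Proposition \ref{nofactor}.
\end{proof}

\begin{cor}
In every characteristic there is a GCD domain that is not a direct limit of unique factorization domains finitely generated over $\Z$.
\end{cor}
\begin{proof}
If $E$ were such a limit, the inclusion $A\subseteq E$ would factor through a finitely generated unique factorization domain $B$. Since $B$ is a finitely presented $A$-algebra, Proposition \ref{pure} would give an $A$-algebra homomorphism $B\to D$. This contradicts Proposition \ref{nofactor}.
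\end{proof}

\begin{thebibliography}{99}

\bibitem{An} D. D. Anderson, \emph{GCD domains, Gauss' lemma, and contents of polynomials}, in: Non-Noetherian Commutative Ring Theory, Math. Appl. 520, Kluwer, 2000, 1--31.

\bibitem{AA} D. D. Anderson and D. F. Anderson, \emph{Divisibility properties of graded domains}, Canad. J. Math. 34 (1982), 196--215.

\bibitem{AZ} D. D. Anderson and M. Zafrullah, \emph{The Schreier property and Gauss' lemma}, Boll. Unione Mat. Ital. Sez. B (8) 10 (2007), 43--62.

\bibitem{AO} D. F. Anderson and J. Ohm, \emph{Valuations and semi-valuations of graded domains}, Math. Ann. 256 (1981), 145--156.

\bibitem{BR} G. Brookfield and D. E. Rush, \emph{When graded domains are Schreier or pre-Schreier}, J. Pure Appl. Algebra 195 (2005), 225--230.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{Co} P. M. Cohn, \emph{Bezout rings and their subrings}, Proc. Cambridge Philos. Soc. 64 (1968), 251--264.

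\bibitem{Da} M. R. Darnel, \emph{Theory of Lattice-Ordered Groups}, Marcel Dekker, 1995.

\bibitem{EHS} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{Gi} R. Gilmer, \emph{Multiplicative Ideal Theory}, Marcel Dekker, 1972.

\bibitem{GP} R. Gilmer and T. Parker, \emph{Divisibility properties in semigroup rings}, Michigan Math. J. 21 (1974), 65--86.

\bibitem{Gr} P. A. Grillet, \emph{Directed colimits of free commutative semigroups}, J. Pure Appl. Algebra 9 (1976), 73--87.

\bibitem{Gu} L. Guerrieri, \emph{Directed unions of local monoidal transforms and GCD domains}, arXiv:1808.07735.

\bibitem{HLOT} W. Heinzer, K. A. Loper, B. Olberding and M. Toeniskoetter, \emph{Interval rings}, arXiv:2607.23823.

\bibitem{MR} S. McAdam and D. E. Rush, \emph{Schreier rings}, Bull. London Math. Soc. 10 (1978), 77--80.

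\bibitem{Po} D. Popescu, \emph{Algebraically pure morphisms}, Rev. Roumaine Math. Pures Appl. 24 (1979), 947--977.

\bibitem{Sc} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Si} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{St} M. H. Stone, \emph{The generalized Weierstrass approximation theorem}, Math. Mag. 21 (1948), 167--184 and 237--254.

\bibitem{Za} M. Zafrullah, \emph{On a property of pre-Schreier domains}, Comm. Algebra 15 (1987), 1895--1920.

\end{thebibliography}

\end{document}
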